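\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[british]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\hg}{{\hat\gamma}}
\newcommand{\bg}{{\boldsymbol\gamma}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\essup}{Esup}
\DeclareMathOperator{\esinf}{Einf}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A pseudo-orbit proof of robustness for nonautonomous\\ piecewise expanding maps}
\author{Claude}
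\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Tanzi, Pereira and van Strien states that small time-dependent perturbations of a mixing piecewise expanding map have little effect on stationary densities, on evolved densities and on almost all Birkhoff averages. We derive all three assertions from one elementary fact: pseudo-orbits of the unperturbed transfer operator, within a compact set of densities, end up near the invariant density. The proof needs no spectral perturbation theory, no memory loss or covariance estimate for the perturbed system, and no law of large numbers. We also correct the error term for Birkhoff averages. Uniformly in the observable it holds with any $L^q$ norm, $q>1$, and fails with the $L^1$ norm of the original statement. For each fixed observable it holds with the $L^1$ norm too.
\end{abstract}

\section{Introduction}

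When the law governing a system drifts in time, the iterates of a map $F$ are replaced by compositions $F_{\gamma_n}\circ\dots\circ F_{\gamma_1}$ of maps near $F$. If nothing is known about the order in which these maps occur, there is in general no invariant measure to which the ergodic theorem could be applied. One may still ask how well the statistics of $F$ describe the perturbed motion.

Tanzi, Pereira and van Strien \cite[Theorem A]{TPS} answered this question for the multidimensional piecewise expanding maps of Saussol \cite{Saus}. They compare iterates of transfer operators branch by branch, show that the spectral gap persists, and expand a composition along the spectral projections of its factors. For time averages they also estimate covariances and apply a strong law for dependent variables.

Here we give a proof in which the perturbation theory consists of two lemmas of a few lines each. The main observation is that time averages need no theory of their own. Multiplying a density by a weight close to $1$ is one more small perturbation, so the lemma that controls densities also controls exponential moments of Birkhoff sums.

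Section~\ref{sec:statements} contains the theorem and a comparison with earlier arguments. In Section~\ref{sec:applications} we apply it to an explicit family, which also shows why one norm in the original statement has to be changed. The hypotheses and the proof are in Section~\ref{sec:proof}. Like \cite{TPS}, we start from Saussol's estimates for a single map. These are reproved in the appendix, so the only dynamical result taken on trust is the theorem of Ionescu Tulcea and Marinescu, which is applied once, to the unperturbed operator.

\section{Statements of the Results}\label{sec:statements}

Let $\{F_\gamma\}_{\gamma\in\Gamma}$ be piecewise expanding maps of a compact set $\Omega\subset\R^N$, indexed by a metric space $\Gamma$, and let $m$ be Lebesgue measure. A \emph{density} is a nonnegative function of integral one that vanishes outside $\Omega$. The hypotheses (ME1)--(ME6) and (CM1)--(CM2) of \cite{TPS}, and the space $V_\alpha$ of quasi-H\"older functions, are recalled in Section~\ref{sec:proof}. The unperturbed map is $F_\hg$, with invariant measure $\mu_\hg=\phi_\hg m$. For $\bg=(\gamma_1,\gamma_2,\dots)$ put
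\[
F^0_\bg=\mathrm{id},\qquad F^n_\bg=F_{\gamma_n}\circ\dots\circ F_{\gamma_1},\qquad S_n(\psi)=\sum_{j=0}^{n-1}\psi\circ F^j_\bg .
\]

\begin{theo}\label{thmA}
Assume (ME1)--(ME6) and (CM1)--(CM2), and fix $1<q\le\infty$. For every $\epsilon>0$ there is $\delta>0$ with the following properties.
\begin{enumerate}
\item[(1)] Let $\nu$ be a Borel probability measure concentrated on $B_\delta(\hg)$. Independent compositions with law $\nu$ have a stationary density $\phi_\nu\in V_\alpha$ with
\[
\|\phi_\nu-\phi_\hg\|_1<\epsilon .
\]
In particular, each $F_\gamma$ with $\gamma\in B_\delta(\hg)$ has an invariant density within $\epsilon$ of $\phi_\hg$ in $L^1$.
\item[(2)] For each density $\phi\in V_\alpha$ there is $\bar n$ such that, for all $\bg\in B_\delta(\hg)^\N$ and $n>\bar n$, the measure $(F^n_\bg)_*(\phi m)$ has a density in $V_\alpha$ and
\[
\Big\|\frac{d}{dm}(F^n_\bg)_*(\phi m)-\phi_\hg\Big\|_1<\epsilon .
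\]
\item[(3)] For each $\bg\in B_\delta(\hg)^\N$ and $\psi\in V_\alpha$, at $m$-almost every point of $\Omega$,
\begin{equation}\label{eq:birkhoff}
\int\psi\,d\mu_\hg-\epsilon\|\psi\|_q\le\liminf_{n\to\infty}\frac{S_n(\psi)}{n}\le\limsup_{n\to\infty}\frac{S_n(\psi)}{n}\le\int\psi\,d\mu_\hg+\epsilon\|\psi\|_q .
\end{equation}
\end{enumerate}
If $\delta$ is allowed to depend on $\psi$, then \eqref{eq:birkhoff} also holds with $q=1$.
\end{theo}

Parts (1) and (2) are the corresponding assertions of \cite{TPS}. Part (3) differs from the original in one respect.

\begin{remark}
In \cite{TPS}, inequality \eqref{eq:birkhoff} is stated with $q=1$, and $\delta$ is chosen before $\psi$. Read literally, that statement is false, as we show in Section~\ref{sec:applications}. The argument given there integrates $\psi$ against a function that is small in $L^1$, which corresponds to $q=\infty$. Theorem~\ref{thmA} contains both natural repairs: one may keep the order of the quantifiers and take any $q>1$, or keep $q=1$ and choose $\delta$ after $\psi$.
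\end{remark}

The consequence for empirical measures drawn in \cite{TPS} is unaffected.

\begin{corollary}\label{cor}
Let $\mathcal U$ be a weak neighbourhood of $\mu_\hg$. There is $\delta>0$ such that, for each $\bg\in B_\delta(\hg)^\N$ and almost every $x\in\Omega$, the measures $\frac1n\sum_{j<n}\delta_{F^j_\bg(x)}$ belong to $\mathcal U$ for all large $n$.
\end{corollary}

\subsection{Historical comments}

The use of a uniform Lasota--Yorke inequality, together with closeness of transfer operators in a mixed strong-to-weak norm, goes back to Keller \cite{Kel}. His paper contains a version of Part (2) for interval maps, and the method was developed into a spectral perturbation theorem by Keller and Liverani \cite{KL}. In higher dimensions, Cowieson \cite{Cow} proved stochastic stability for partitions with piecewise smooth boundaries, and Gupta, Ott and T\"or\"ok \cite{GOT} proved memory loss using cones.

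The closest predecessor of our argument is the work of Conze and Raugi \cite{CR}, who compare the last few factors of a composition with a power of the unperturbed operator. Lemma~\ref{lem:pseudo} below is a pseudo-orbit form of their telescoping estimate \cite[Lemma 2.13]{CR}, which is also used in \cite{HNTV}. Short abstract proofs of exponential memory loss along these lines are given in the appendices of \cite{GF,CGT,GL}.

The shortest proof of Theorem~\ref{thmA} that we can assemble from these sources has five stages: (i) a mixed-norm estimate, obtained by comparing inverse branches, Jacobians and domains; (ii) telescoping; (iii) exponential memory loss for the perturbed compositions; (iv) a covariance bound; (v) a strong law for correlated variables. We keep (ii), obtain (i) from compactness, and replace (iii)--(v) by one more application of (ii).

The tools involved are old. Compactness is a standard way to prove convergence of invariant densities \cite{BK,APV}, and Rajput \cite{Raj} uses it to obtain mixed-norm convergence for convolution noise. Weighted transfer operators are the usual route to large deviations; see \cite{AV} for a single multidimensional map. Our products $W_n$ are modelled on Riesz products and on the capital process in Shafer and Vovk's proof of the strong law \cite[Chapter 3]{SV}, from which we also take the use of $\log(1+v)\ge v-v^2$. The step that we have not seen elsewhere is to treat the reweighted densities as a pseudo-orbit of the unperturbed, unweighted operator.

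\subsection{Strategy of the Proof}

The Lasota--Yorke inequality provides a convex set $K$ of densities that is compact in $L^1$ and preserved by all the transfer operators $\cL_\gamma$. Since $F_\gamma\to F_\hg$ in $L^1$, duality shows that $\cL_\gamma f-\cL_\hg f$ is small against Lipschitz test functions. Compactness turns this into smallness in $L^1$.

The iterates of $\cL_\hg$ converge to $\phi_\hg$ uniformly on $K$ and do not increase $L^1$ distances. Hence any sequence in $K$ with $f_{n+1}$ close to $\cL_\hg f_n$ is eventually close to $\phi_\hg$. The three parts of the theorem come from the three sequences
\[
f_n=\phi_\nu,\qquad f_{n+1}=\cL_{\gamma_{n+1}}f_n,\qquad f_{n+1}=\cL_{\gamma_{n+1}}\big([1+t(\psi-a_n)]f_n\big),
\]
where $a_n=\int\psi f_n\,dm$ and $t>0$ is small. In the last case, the fact that $f_n$ has mass one is an exponential moment bound for $S_n(\psi)-\sum_{j<n}a_j$.

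\section{Applications}\label{sec:applications}

\paragraph{A map with fluctuating range.}
Let $\ell$ be a large integer and write $\{\cdot\}$ for the fractional part. On $\Omega=[-1,2]$ consider
\[
F_\gamma(x)=(1-\gamma)\{\ell x\},\qquad \gamma\in\Gamma=[0,\tfrac12],\qquad \hg=0 .
\]
We check the hypotheses of Section~\ref{sec:proof}. The pieces are $U^{(i)}=(\frac i\ell,\frac{i+1}\ell)$ for $-\ell\le i<2\ell$, with branches $(1-\gamma)(\ell x-i)$ defined on $V^{(i)}=(\frac{i-1}\ell,\frac{i+2}\ell)$. Take $\epsilon_0=1/(2\ell)$ and $s_\gamma=s=3/\ell$. Conditions (ME1)--(ME4) and (CM1)--(CM2) are immediate.

In (ME5), each branch contributes two intervals of radius at most $sr$, centred at the endpoints of its piece. An interval of radius $(1-s)\tau$ meets at most two of all these intervals. So $G_\gamma(r,\tau)\le 2sr/((1-s)\tau)$, and the left side of (ME5) is at most $s^\alpha+4s/(1-s)$, which is less than $1$ for large $\ell$. Finally,
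\[
\cL_0^nf(x)=\mathbf 1_{[0,1]}(x)\,\ell^{-n}\sum_{j\in\Z}f\big(\ell^{-n}(x+j)\big).
\]
These Riemann sums converge in $L^1$ to $(\int f\,dm)\mathbf 1_{[0,1]}$, first for continuous $f$ and then, by approximation, for all $f\in L^1(\Omega)$. This gives (ME6) with $\phi_\hg=\mathbf 1_{[0,1]}$. By Theorem~\ref{thmA}, typical orbits are nearly equidistributed in $[0,1]$ however the small parameters $\gamma_n$ vary.

\paragraph{The $L^1$ norm does not control the error uniformly.}
In this family, let $0<\epsilon<1$ and let $\delta>0$ be arbitrary. Choose $\gamma\in\Gamma$ with $0<\gamma<\delta$, the constant sequence $\bg=(\gamma,\gamma,\dots)$, and $\psi=\mathbf 1_{(1-\gamma,1)}\in V_\alpha$. Since $\psi$ vanishes on $F_\gamma(\Omega)$, we have $S_n(\psi)/n\to0$ everywhere. However,
\[
\int\psi\,d\mu_\hg-\epsilon\|\psi\|_1=(1-\epsilon)\gamma>0 .
\]
Thus no $\delta$ makes \eqref{eq:birkhoff} true with $q=1$ for all $\psi\in V_\alpha$, and the range $q>1$ in Theorem~\ref{thmA} is optimal.

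\section{Proof}\label{sec:proof}

\subsection{Assumptions on the maps}

The compact set $\Omega$ is the closure of its interior, and $B_r(\cdot)$ denotes an open $r$-neighbourhood. Fix $k\in\N$, $\alpha,\rho\in(0,1)$, $c,\epsilon_0>0$ and open sets $V^{(1)},\dots,V^{(k)}\subset\R^N$. Each map $F_\gamma:\Omega\to\Omega$ comes with disjoint open sets $U^{(i)}_\gamma\subset\Omega\cap V^{(i)}$ and branches $F^{(i)}_\gamma:V^{(i)}\to\R^N$, subject to the following conditions.
\begin{itemize}
\item[(ME1)] $F_\gamma=F_\gamma^{(i)}$ on $U_\gamma^{(i)}$, and $B_{\epsilon_0}(F_\gamma U_\gamma^{(i)})\subset F^{(i)}_\gamma V^{(i)}$.
\item[(ME2)] $F^{(i)}_\gamma$ is a $C^1$ diffeomorphism onto its image, with inverse $h^{(i)}_\gamma$. If $x,y,z$ lie in this image and $x,y\in B_r(z)$ with $r<\epsilon_0$, then
\[
|\det D_xh^{(i)}_\gamma-\det D_yh^{(i)}_\gamma|\le c\,r^\alpha|\det D_zh^{(i)}_\gamma| .
\]
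\item[(ME3)] The sets $U^{(i)}_\gamma$ cover $\Omega$ up to a null set.
\item[(ME4)] For some $s_\gamma\in(0,1)$, we have $|h^{(i)}_\gamma(x)-h^{(i)}_\gamma(y)|\le s_\gamma|x-y|$ whenever $x,y\in F^{(i)}_\gamma V^{(i)}$ and $|x-y|<\epsilon_0$.
\item[(ME5)] $s_\gamma^\alpha+2G_\gamma(r,\tau)(\tau/r)^\alpha\le\rho$ for all $0<r\le\tau\le\epsilon_0$, where
\[
G_\gamma(r,\tau)=\sup_x\sum_i\frac{m\big(h^{(i)}_\gamma(B_r(\partial F_\gamma U^{(i)}_\gamma))\cap B_{(1-s_\gamma)\tau}(x)\big)}{m(B_{(1-s_\gamma)\tau}(x))}.
\]
\item[(ME6)] On $V_\alpha$, the transfer operator of $F_\hg$ has no eigenvalue of modulus one other than $1$, and the corresponding eigenspace is spanned by a density $\phi_\hg$.
\end{itemize}

\begin{remark}
We have written (ME5) with two radii, as in \cite{Saus}; they are denoted by the same letter in \cite{TPS}. Condition (ME6) spells out the ``unique eigenfunction'' hypothesis in the sense in which it is used in \cite[Section 2.2 and Proposition 2]{TPS}. Taking the pieces open loses nothing, because (ME5) forces their boundaries to be null.
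\end{remark}

As in those papers, we decrease $\epsilon_0$ once and for all, so that
\[
\eta:=(1+c\epsilon_0^\alpha)\rho<1
\]
and (ME2) holds also for $r=\epsilon_0$. This preserves the hypotheses and replaces the norm of $V_\alpha$ by an equivalent one.

\subsection{Preliminaries}

\subsubsection{Transfer operators and quasi-H\"older functions}

Functions on $\Omega$ are extended by zero to $\R^N$. The maps $F_\gamma$ are nonsingular, and their transfer operators are defined on $L^1(\Omega)$ by
\begin{equation}\label{eq:duality}
\int u\,\cL_\gamma f\,dm=\int (u\circ F_\gamma)f\,dm,\qquad u\in L^\infty .
\end{equation}
They send densities to densities and do not increase the $L^1$ norm. We write $F=F_\hg$, $\cL=\cL_\hg$ and $\cL^n_\bg=\cL_{\gamma_n}\cdots\cL_{\gamma_1}$, so that $\cL^n_\bg\phi$ is the density of $(F^n_\bg)_*(\phi m)$. A density is \emph{stationary} for $\nu$ if it is fixed by the operator $\hat\cL_\nu f=\int\cL_\gamma f\,d\nu(\gamma)$. As usual, measurable dependence on $\gamma$ is understood whenever random compositions are considered.

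For real $f\in L^1(\R^N)$ let $\osc(f,B)=\essup_Bf-\esinf_Bf$ be the essential oscillation on $B$, and put
\[
|f|_\alpha=\sup_{0<r\le\epsilon_0}r^{-\alpha}\int_{\R^N}\osc(f,B_r(x))\,dm(x),\qquad \|f\|_\alpha=|f|_\alpha+\|f\|_1 .
\]
The functions of finite norm form the Banach space $V_\alpha$. Those that vanish outside $\Omega$ form the subspace $V_\alpha(\Omega)$. The following facts involve one map at a time, and are proved in the appendix.

\begin{proposition}[\cite{Saus}]\label{prop:saussol}
\leavevmode
\begin{itemize}
\item[(a)] There is $C_0$ with $\|f\|_\infty\le C_0\|f\|_\alpha$ and $\|fg\|_\alpha\le2C_0\|f\|_\alpha\|g\|_\alpha$ for all $f,g\in V_\alpha$.
\item[(b)] Bounded subsets of $V_\alpha(\Omega)$ are relatively compact in $L^1$, and $|\cdot|_\alpha$ is lower semicontinuous on $L^1$.
\item[(c)] With $C=c+\epsilon_0^{-\alpha}$, we have $|\cL_\gamma f|_\alpha\le\eta|f|_\alpha+C\|f\|_1$ for all $\gamma\in\Gamma$ and $f\in V_\alpha(\Omega)$.
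\end{itemize}
\end{proposition}

\subsubsection{A compact set of densities}

Let $\phi_*$ be the density proportional to $\dist(x,\R^N\setminus\Omega)$. It is Lipschitz, hence in $V_\alpha$, and by (ME3) it is positive almost everywhere on $\Omega$. Set
\[
R=\max\Big\{|\phi_*|_\alpha,\frac{C+1}{1-\eta}\Big\},\qquad K=\{\text{densities } f \text{ with } |f|_\alpha\le R\}.
\]
By Proposition~\ref{prop:saussol}, the convex set $K$ is compact in $L^1$, and $M:=\sup_{f\in K}\|f\|_\infty$ is finite. Since $\eta(R+1)+C\le R$,
\begin{equation}\label{eq:trap}
\cL_\gamma f\in K\quad\text{for every $\gamma\in\Gamma$ and every density $f$ with $|f|_\alpha\le R+1$.}
\end{equation}

Hypothesis (ME6) enters through the following classical result.

\begin{theorem}[\cite{ITM}]
Let $V\subset L^1$ be a Banach space whose closed unit ball is compact in $L^1$. Let $P:V\to V$ be linear, with $\|Pf\|_1\le\|f\|_1$ and $\|Pf\|_V\le a\|f\|_V+b\|f\|_1$ for constants $0<a<1$ and $b>0$. Then, after complexification, $P$ has finitely many eigenvalues $\lambda_j$ of modulus one, and $\|P^n-\sum_j\lambda_j^n\Pi_j\|_V\to0$ for suitable projections $\Pi_j$ onto their eigenspaces.
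\end{theorem}

This applies to $\cL$ on $V_\alpha(\Omega)$. By (ME6) there is only one projection, and it is $f\mapsto(\int f\,dm)\phi_\hg$ because $\cL$ preserves integrals. Hence
\begin{equation}\label{eq:mixing}
\lim_{n\to\infty}\ \sup_{f\in K}\|\cL^nf-\phi_\hg\|_1=0 .
\end{equation}
In particular $\phi_\hg\in K$.

\subsection{Perturbations}

\subsubsection{Continuity assumptions}

For each $i$ we require that, as $\gamma\to\hg$,
\begin{itemize}
\item[(CM1)] $F^{(i)}_\gamma\to F^{(i)}_\hg$ in the $C^1$ distance on $V^{(i)}$;
\item[(CM2)] $m(U^{(i)}_\gamma\triangle U^{(i)}_\hg)\to0$.
\end{itemize}
Thus $|F_\gamma-F|$ is uniformly small on $\bigcup_i(U^{(i)}_\gamma\cap U^{(i)}_\hg)$, and the rest of $\Omega$ has small measure. As $\Omega$ is bounded,
\begin{equation}\label{eq:maps}
\lim_{\gamma\to\hg}\int_\Omega|F_\gamma-F|\,dm=0 .
\end{equation}
We use (CM1)--(CM2) only through \eqref{eq:maps}.

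\subsubsection{Perturbation Results}

\begin{lemma}\label{lem:close}
$\sup_{f\in K}\|\cL_\gamma f-\cL f\|_1\to0$ as $\gamma\to\hg$.
\end{lemma}

\begin{proof}
Let $\gamma_n\to\hg$ and $f_n\in K$. By \eqref{eq:trap}, the functions $g_n=\cL_{\gamma_n}f_n-\cL f_n$ lie in the compact set $K-K$. For every Lipschitz function $u$ on $\Omega$, \eqref{eq:duality} and \eqref{eq:maps} give
\[
\Big|\int ug_n\,dm\Big|=\Big|\int(u\circ F_{\gamma_n}-u\circ F)f_n\,dm\Big|\le M\Lip(u)\int_\Omega|F_{\gamma_n}-F|\,dm\to0 .
\]
So $0$ is the only $L^1$ accumulation point of $(g_n)$, and therefore $\|g_n\|_1\to0$.
\end{proof}

A \emph{$\theta$-pseudo-orbit} is a sequence $(f_n)_{n\ge0}$ in $K$ with $\|f_{n+1}-\cL f_n\|_1\le\theta$ for all $n$.

\begin{lemma}\label{lem:pseudo}
For every $\epsilon'>0$ there are $p\in\N$ and $\theta>0$ such that every $\theta$-pseudo-orbit satisfies $\|f_n-\phi_\hg\|_1<\epsilon'$ for all $n\ge p$.
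\end{lemma}

\begin{proof}
By \eqref{eq:mixing}, choose $p\ge1$ with $\|\cL^pf-\phi_\hg\|_1<\epsilon'/2$ for all $f\in K$, and let $\theta=\epsilon'/(2p)$. For $n\ge p$,
\[
\|f_n-\phi_\hg\|_1\le\sum_{j=0}^{p-1}\|\cL^j(f_{n-j}-\cL f_{n-j-1})\|_1+\|\cL^pf_{n-p}-\phi_\hg\|_1<p\theta+\frac{\epsilon'}2=\epsilon' .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}

Choose $\epsilon'\in(0,\epsilon]$ with $M^{1/q}(\epsilon')^{1-1/q}\le\epsilon$, which is possible because $q>1$. Take $p$ and $\theta$ from Lemma~\ref{lem:pseudo}. By Lemma~\ref{lem:close} there is $\delta>0$ such that
\begin{equation}\label{eq:delta}
\|\cL_\gamma f-\cL f\|_1\le\theta/2\qquad\text{for all }f\in K,\ \gamma\in B_\delta(\hg).
\end{equation}
This $\delta$ serves for all three parts.

\begin{proof}[Proof of Part (1)]
Since $K$ is closed and convex, \eqref{eq:trap} gives $\hat\cL_\nu K\subset K$. The averages $g_n=\frac1n\sum_{j<n}\hat\cL_\nu^j\phi_*$ lie in $K$ and satisfy $\|\hat\cL_\nu g_n-g_n\|_1\le2/n$, so they accumulate at a stationary density $\phi_\nu\in K$. Integrating \eqref{eq:delta} against $\nu$ gives $\|\phi_\nu-\cL\phi_\nu\|_1\le\theta/2$. The constant sequence $\phi_\nu$ is therefore a $\theta$-pseudo-orbit, and Lemma~\ref{lem:pseudo} applies. For a single map, take $\nu$ to be a point mass.
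\end{proof}

\begin{proof}[Proof of Part (2)]
Choose $n_0$ with $\eta^{n_0}|\phi|_\alpha\le1$. By Proposition~\ref{prop:saussol}(c),
\[
|\cL^n_\bg\phi|_\alpha\le\eta^n|\phi|_\alpha+\frac C{1-\eta}\le R\qquad\text{for }n\ge n_0 .
\]
By \eqref{eq:delta}, $(\cL^{n_0+n}_\bg\phi)_{n\ge0}$ is a $\theta$-pseudo-orbit. Take $\bar n=n_0+p$.
\end{proof}

\begin{proof}[Proof of Part (3)]
By Proposition~\ref{prop:saussol}(a), the functions $(\psi-\int\psi f\,dm)f$ with $f\in K$ are bounded in $V_\alpha$, say by $A$. Let $t>0$ be so small that $tA\le\min\{1,\theta/2\}$ and $4t\|\psi\|_\infty\le1$. Starting from $f_0=\phi_*$, define
\[
a_n=\int\psi f_n\,dm,\qquad w_n=1+t(\psi-a_n),\qquad f_{n+1}=\cL_{\gamma_{n+1}}(w_nf_n).
\]

\medskip\noindent\textbf{Step 1: $(f_n)$ is a $\theta$-pseudo-orbit.}
Suppose that $f_n\in K$. Then $|w_n-1|\le1/2$ almost everywhere and $\int w_nf_n\,dm=1$, so $w_nf_n$ is a density. Moreover $\|w_nf_n-f_n\|_\alpha\le tA\le1$. Hence $f_{n+1}\in K$ by \eqref{eq:trap}, and by \eqref{eq:delta}
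\[
\|f_{n+1}-\cL f_n\|_1\le\|w_nf_n-f_n\|_1+\|\cL_{\gamma_{n+1}}f_n-\cL f_n\|_1\le\theta .
\]
The claim follows by induction. Since $|f_n-\phi_\hg|\le M$, H\"older's inequality and Lemma~\ref{lem:pseudo} now give
\begin{equation}\label{eq:means}
\Big|a_n-\int\psi\,d\mu_\hg\Big|\le\|\psi\|_q\,M^{1/q}\|f_n-\phi_\hg\|_1^{1-1/q}\le\epsilon\|\psi\|_q\qquad\text{for }n\ge p .
\end{equation}

\medskip\noindent\textbf{Step 2: taking logarithms.}
Let $W_n=\prod_{j<n}w_j\circ F^j_\bg$. Applying \eqref{eq:duality} $n$ times,
\[
1=\int f_n\,dm=\int w_{n-1}f_{n-1}\,dm=\int(w_{n-1}\circ F_{\gamma_{n-1}})\,w_{n-2}f_{n-2}\,dm=\dots=\int W_n\phi_*\,dm .
\]
So $\sum_nn^{-2}W_n$ is integrable against $\phi_*m$, and hence finite $m$-almost everywhere on $\Omega$. At almost every point we therefore have $W_n\le n^2$ for all large $n$. Since $\log(1+v)\ge v-v^2$ for $|v|\le1/2$, this yields
\[
t\Big(S_n(\psi)-\sum_{j<n}a_j\Big)-4nt^2\|\psi\|_\infty^2\le\log W_n\le2\log n .
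\]
Dividing by $tn$ and using \eqref{eq:means}, we obtain almost everywhere
\[
\limsup_{n\to\infty}\frac{S_n(\psi)}n\le\int\psi\,d\mu_\hg+\epsilon\|\psi\|_q+4t\|\psi\|_\infty^2 .
\]
Letting $t\to0$ along a sequence proves the upper bound in \eqref{eq:birkhoff}. The lower bound is the upper bound for $-\psi$.

Finally, if $\psi\ne0$ is given in advance, apply the case $q=\infty$ with $\epsilon\min\{1,\|\psi\|_1/\|\psi\|_\infty\}$ in place of $\epsilon$. This gives \eqref{eq:birkhoff} with $q=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
There are $\epsilon>0$ and finitely many compactly supported Lipschitz functions $\psi_i$, with $\|\psi_i\|_\infty\le1$, such that $\mathcal U$ contains every probability measure $\mu$ on $\Omega$ satisfying $|\int\psi_i\,d\mu-\int\psi_i\,d\mu_\hg|<2\epsilon$ for all $i$. Each $\psi_i$ is in $V_\alpha$. Apply Part (3) to each of them with $q=\infty$.
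\end{proof}

\appendix

\section{Estimates for a Single Map}

We prove Proposition~\ref{prop:saussol}. The arguments are essentially those of Saussol \cite{Saus}, and are included so that the uniformity of the constants can be checked.

Let $f\in V_\alpha$. At each of its Lebesgue points, $f$ lies between its essential bounds on any open ball containing that point. Hence $H(z):=|f(z)|+\osc(f,B_{\epsilon_0}(z))$ is at least $\essup_{B_{\epsilon_0}(z)}|f|$ for almost every $z$. If $0<s<1$ and $|z-y|<(1-s)\epsilon_0$, then $B_{s\epsilon_0}(y)\subset B_{\epsilon_0}(z)$. Averaging over such $z$ gives, for every $y$,
\begin{equation}\label{eq:H}
\essup_{B_{s\epsilon_0}(y)}|f|\le\frac1{m(B_{(1-s)\epsilon_0}(y))}\int_{B_{(1-s)\epsilon_0}(y)}H\,dm,\qquad\text{where }\|H\|_1\le\|f\|_1+\epsilon_0^\alpha|f|_\alpha .
\end{equation}

\begin{proof}[Proof of (a)]
The bound on $\|f\|_\infty$ follows from \eqref{eq:H} with $s=1/2$. The bound on products then follows from $\osc(fg,B)\le\|f\|_\infty\osc(g,B)+\|g\|_\infty\osc(f,B)$.
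\end{proof}

\begin{proof}[Proof of (b)]
For $|v|<r\le\epsilon_0$ we have $|f(x+v)-f(x)|\le\osc(f,B_r(x))$ for almost every $x$, so $\|f(\cdot+v)-f\|_1\le r^\alpha|f|_\alpha$. As $\Omega$ is bounded, the Kolmogorov--Riesz criterion gives relative compactness. If $f_n\to f$ almost everywhere, then $\osc(f,B)\le\liminf_n\osc(f_n,B)$ for every ball $B$. Passing to subsequences and using Fatou's lemma gives lower semicontinuity on $L^1$.
\end{proof}

\begin{proof}[Proof of (c)]
Fix $\gamma$ and $0<r\le\epsilon_0$. Write $s=s_\gamma$, $\kappa=1+c\epsilon_0^\alpha$, $h_i=h^{(i)}_\gamma$, $J_i=|\det Dh_i|$, $Y_i=F_\gamma U^{(i)}_\gamma$ and $E_i=h_i(B_r(\partial Y_i))$. Then $\cL_\gamma f=\sum_ig_i$, where $g_i=(f\circ h_i)J_i\mathbf 1_{Y_i}$.

If the ball $B=B_r(x)$ misses $Y_i$, then $\osc(g_i,B)=0$. Suppose that it meets $Y_i$. Then $y=h_i(x)$ is defined by (ME1), and $h_i(B\cap Y_i)\subset B_{sr}(y)$ by (ME4). By (ME2), on $B\cap Y_i$ the function $J_i$ is at most $\kappa J_i(x)$ and oscillates by at most $cr^\alpha J_i(x)$.

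If $B\subset Y_i$, then $y\in U^{(i)}_\gamma$. Writing $g_i=(f\circ h_i-f(y))J_i+f(y)J_i$ on $B$, we get for almost every such $x$
\[
\osc(g_i,B)\le J_i(x)\big[\kappa\osc(f,B_{sr}(y))+cr^\alpha|f(y)|\big].
\]
Otherwise $B$ meets $\partial Y_i$, so $y\in E_i$ and
\[
\osc(g_i,B)\le2\kappa J_i(x)\essup_{B_{sr}(y)}|f| .
\]
Integrate in $x$, substitute $y=h_i(x)$, and sum over $i$. Since the pieces $U^{(i)}_\gamma$ are disjoint,
\[
\int\osc(\cL_\gamma f,B_r(x))\,dm(x)\le\kappa(sr)^\alpha|f|_\alpha+cr^\alpha\|f\|_1+2\kappa\sum_i\int_{E_i}\essup_{B_{sr}(y)}|f|\,dm(y).
\]
By \eqref{eq:H} and Fubini's theorem, the last sum is at most
\[
\int H(z)\sum_i\frac{m(E_i\cap B_{(1-s)\epsilon_0}(z))}{m(B_{(1-s)\epsilon_0}(z))}\,dm(z)\le G_\gamma(r,\epsilon_0)\big(\|f\|_1+\epsilon_0^\alpha|f|_\alpha\big).
\]
Divide by $r^\alpha$, apply (ME5) with $\tau=\epsilon_0$, and take the supremum over $r$. The result is
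\[
|\cL_\gamma f|_\alpha\le\kappa\rho|f|_\alpha+(c+\kappa\rho\,\epsilon_0^{-\alpha})\|f\|_1 ,
\]
which proves (c) because $\kappa\rho=\eta<1$.
\end{proof}

\end{document}
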